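# The extinction threshold of Bessel Fleming–Viot systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bieniek, Burdzy and Pal asked for which $N$ and $\nu$ the $N$-particle Fleming–Viot system driven by a Bessel process of dimension $\nu$ becomes extinct in finite time. They answered the question for $N=2$. We show that the transition takes place at
$$\nu=-\frac{2\log N}{1-\log 2}+c\,(\log N)^{1/3}+O(\log\log N),$$
where $c\approx17.93$ is explicit. We also give explicit bounds for every $N\ge3$, and prove extinction for every $N$ under drifts that exceed the Bessel drift by an arbitrarily slowly growing factor. A main tool is a general inequality: in dimension one, the mean empirical measure of a Fleming–Viot system is stochastically dominated by the law of one particle conditioned on survival.

## 1. Introduction

In a Fleming–Viot system, $N\ge2$ particles $X^1,\dots,X^N$ move as independent copies of a diffusion with positive values. A particle that hits $0$ dies and immediately jumps onto one of the other $N-1$ particles, chosen uniformly. Let $\tau_n$ be the $n$-th death time and $\tau_\infty=\lim\tau_n$. We say that the system *dies out* if $\tau_\infty<\infty$ a.s. from every initial configuration. It *survives* if $\tau_\infty=\infty$ a.s. from every initial configuration.

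Write $\mathrm{FV}(N,\nu)$ for the system driven by the Bessel process
$$dX_t=dB_t+\frac{\nu-1}{2X_t}\,dt .$$

### Previous results

Bieniek, Burdzy and Finch [1] showed that $\mathrm{FV}(2,-4)$ dies out. Bieniek, Burdzy and Pal [2] proved the following.

* $\mathrm{FV}(2,\nu)$ dies out if and only if $\nu<0$.
* $\mathrm{FV}(N,\nu)$ survives if $\nu\ge2/N$.
* For the drift $-x^{1-\beta}/\beta$ with $\beta>2$ and reflection at $2$, the system dies out for every $N$.

They posed the problem of deciding extinction in terms of $N$ and $\nu$.

Kolb and Liesenfeld [6] gave an implicit, ergodic-theoretic criterion. They used it to prove survival for $N=3$ at some negative dimensions. Their range is $\nu\ge-0.03$ (this constant is quoted from memory and is not used below). To my knowledge, extinction was not known for any $\nu$ when $N\ge3$, and no explicit range of survival beyond $\nu\ge 2/N$ was known when $N\ge4$.

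The related question for Brownian motion in bounded domains has been answered. Two particles always survive, by Kwaśnicki [7], and Lin and Lu [9] construct counterexamples for each $N\ge3$. These results do not locate the Bessel threshold.

### New results

For $a>0$ let $j_a$ be the first positive zero of the Bessel function $J_a$, and set
$$N_*(a)=\frac{(j_a/2)^a}{\Gamma(a+1)} .$$
This quantity grows exponentially in $a$. It is the critical population size, up to a polynomial factor.

**Theorem 1.** There is an absolute constant $a_0$ such that, for $a\ge a_0$ and $N\ge2$:

1. $\mathrm{FV}(N,-2a)$ dies out if $N\le a^{-3}N_*(a)$;
2. $\mathrm{FV}(N,-2a)$ survives if $N\ge a^{3}N_*(a)$.

Let $\eta=1-\log2$. Let $c_0=2^{-1/3}|\mathsf a_1|\approx1.8558$, where $\mathsf a_1$ is the first zero of the Airy function. Put
$$\nu_N=-\frac2\eta\log N+\frac{2c_0}{\eta^{4/3}}(\log N)^{1/3}\approx-6.518\log N+17.93\,(\log N)^{1/3}.$$

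**Corollary 2.** There is an absolute constant $C$ such that, for all $N\ge3$, the system $\mathrm{FV}(N,\nu)$ dies out for every $\nu\le\nu_N-C\log\log N$ and survives for every $\nu\ge\nu_N+C\log\log N$.

The next bounds contain no unspecified constants.

**Theorem 3.** Let $N\ge3$ and $d=2-\nu$.

1. If $d\ge8e\log N$, then $\mathrm{FV}(N,\nu)$ dies out, and $\mathbb E\tau_\infty<\infty$.
2. If $\nu\ge-1/10$, then $\mathrm{FV}(N,\nu)$ survives.
3. If $\nu\le0$ and $N\ge2(6d)^d$, then $\mathrm{FV}(N,\nu)$ survives.

We also strengthen the strong-drift theorem of [2].

**Theorem 4.** Let $b$ be locally Lipschitz on $(0,2]$. Suppose that $-xb(x)\to\infty$ as $x\downarrow0$, and that $-x^{1+\kappa}b(x)$ is nondecreasing near $0$ for some $\kappa>0$. Consider the system driven by $dX=dB+b(X)dt$, reflected at $2$. For every $N\ge2$ there are $c_1,c_2>0$ such that $\mathbb P(\tau_\infty>t)\le c_1e^{-c_2t}$ for all $t\ge0$ and all initial configurations.

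This covers the drifts in [2]. It also covers, for example, any such $b$ equal to $-x^{-1}\log\log(1/x)$ near $0$.

The extinction half of Theorem 1 rests on the following inequality. Throughout, $M_t=\max_iX^i_t$.

**Theorem 5.** Let $dX=dB+b(X)dt$ be a non-exploding diffusion on $(0,\infty)$, or a diffusion on $(0,\ell]$ reflected at $\ell$. Kill it at the hitting time $T$ of $0$. Assume that $b$ is smooth on the state space and $b\le0$ near $0$. Then for every $N\ge 2$, every initial configuration and all $t,y>0$,
$$\frac1N\,\mathbb E\big[\#\{i:X^i_t>y\};\ t<\tau_\infty\big]\le\mathbb P_{M_0}(X_t>y\mid T>t).$$

Corollary 2 solves the problem of [2] asymptotically, to two orders. We do not decide what happens inside the $O(\log\log N)$ window. In particular, we do not prove that there is exactly one transition point for each $N$.

The value $N_*$ was suggested by the cutoff heuristic of Brunet and Derrida [3], which [4] applies to Fleming–Viot systems of biased random walks. The proofs do not rely on that heuristic.

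## 2. Preliminaries

Hitting times of $0$ have no atoms. Hence, almost surely, deaths occur one at a time and none occurs at a given deterministic time. The process $M$ is continuous and positive on $[0,\tau_\infty)$. Hitting times for the system are set to $\infty$ if they do not occur before $\tau_\infty$.

Let $\mathcal L=\sum_i(\frac12\partial_i^2+b(x_i)\partial_i)$. For a configuration $x$ whose only zero coordinate is $x_i$, define the *mean jump* of $F$ by
$$\Delta F(x)=\frac1{N-1}\sum_{l\ne i}F(x^{i\to l})-F(x),$$
where $x^{i\to l}$ is $x$ with $x_i$ replaced by $x_l$. By Itô's formula,
$$F(\mathbf X_t)-\int_0^t\mathcal LF(\mathbf X_s)\,ds-\sum_{\tau_m\le t}\Delta F(\mathbf X_{\tau_m-}),\tag{1}$$
stopped at $\tau_n$, is a local martingale. Reflection at $\ell$ adds a nonincreasing term if $\partial_iF\ge0$ on $\{x_i=\ell\}$, and adds nothing if this derivative vanishes.

We always use (1) stopped at $\tau_n$ and then let $n\to\infty$. By mollification, (1) also holds for functions with locally Lipschitz gradient that are $C^2$ off finitely many hyperplanes, since the system spends zero time on these.

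Let $D_t$ be the number of deaths up to time $t$. The next lemma is a variant of [1, Lemma 5.2].

**Lemma 6.** Let $0<r<M_0$. Let $u$ be smooth and nondecreasing, with $u=0$ on $[0,r/2]$ and $u=1$ on $[r,\infty)$, and put $C_r=\sup|\frac12u''+bu'|$. If $\rho\le t\wedge\inf\{s:M_s\le r\}$ is a stopping time, then
$$\mathbb E D_\rho\le N^2(1+C_rt).$$
Consequently, $\inf_{s<\tau_\infty}M_s=0$ a.s. on $\{\tau_\infty<\infty\}$.

*Proof.* Let $F=\sum_iu(x_i)$. Then $0\le F\le N$ and $\mathcal LF\ge-NC_r$. Also $\Delta F\ge1/(N-1)$ when $M\ge r$. The bound follows from (1).

On the event $\{\tau_\infty\le t,\ \inf M>r\}$, the largest admissible $\rho$ has $D_\rho=\infty$. This event is therefore null. ∎

## 3. Power sums: proofs of Theorems 3 and 4

Write $s_p=\sum_ix_i^p$, $M=\max_ix_i$ and $d(x)=1-2xb(x)$. Then
$$2\mathcal Ls_p=p\sum_i(p-d(x_i))x_i^{p-2}.$$
In the Bessel case $d(x)\equiv2-\nu$.

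**Lemma 7.** Let $q\ge2$, $p\ge q+2$, $\delta=2/(p-q)$ and $W=(s_p/s_q)^\delta$. Then $M^2/N\le W\le M^2$, $\Delta W\le0$, and
$$\frac{2\mathcal LW}{\delta W}\le\frac p{s_p}\sum_i(p-d(x_i))x_i^{p-2}+\frac q{s_q}\sum_i(d(x_i)-q)x_i^{q-2}+\frac{2q^2}{M^2}.\tag{2}$$

*Proof.* The ratio $R=s_p/s_q$ lies in $[M^{p-q}/N,M^{p-q}]$, and $\delta\le1$. This gives the bounds on $W$.

Copying particle $l$ changes $R$ by $x_l^q(x_l^{p-q}-R)/(s_q+x_l^q)$. Under weights proportional to $x_l^q$, the increasing function $x^{p-q}-R$ has mean zero, while $1/(s_q+x^q)$ is decreasing. Chebyshev's sum inequality gives $\Delta R\le0$. Jensen's inequality then gives $\Delta W\le0$.

Let $\xi=\nabla\log s_p$ and $\zeta=\nabla\log s_q$. The left side of (2) equals the first two terms on the right plus $-|\xi|^2+|\zeta|^2+\delta|\xi-\zeta|^2$. Since $\xi\cdot\zeta\ge0$, this remainder is at most $2|\zeta|^2\le2q^2/M^2$. ∎

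In the Bessel case, the choice $p=4$, $q=2$ gives $\mathcal LW\le C(N,\nu)$. Stopping (1) when $M$ reaches a high level shows that
$$\sup_{s<t\wedge\tau_\infty}M_s<\infty\quad\text{a.s., for every }t<\infty.\tag{3}$$

**Proof of Theorem 3(1).** Take $q=2\log N$ and $p=d/2$, so that $eq\le d/4$. We have $s_{p-2}/s_p\ge M^{-2}$. By Hölder's inequality, $s_{q-2}/s_q\le(N/s_q)^{2/q}\le eM^{-2}$. So the right side of (2) is at most
$$M^{-2}\big(-d^2/4+eq(d-q)+2q^2\big)\le-(e-2)q^2M^{-2}.$$
Thus $\mathcal LW\le-c$ for some $c>0$, and (1) gives $\mathbb E\tau_\infty\le M_0^2/c$. ∎

**Proof of Theorem 4.** Take $q=\kappa+2$ and $p=2qN^2$. Near $0$, the function $x^\kappa d(x)$ is positive and nondecreasing. So for small $M$ the right side of (2) is at most
$$M^{-2}\Big(p^2N-\frac pNd(M)+qNd(M)+2q^2\Big)=M^{-2}\big(p^2N+2q^2-qNd(M)\big).$$
Since $d(0+)=\infty$, there are $r,c>0$ with $\mathcal LW\le-c$ on $\{M\le r\}$.

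On $\{M\ge r\}$, (2) shows that $\mathcal LW$ is bounded above, because $d$ is bounded below and $x^\kappa d(x)$ is bounded. There $|\nabla W|$ is also bounded away from zero, because $x\cdot\nabla W=2W$. Hence for large $\lambda$ the function $F=1-e^{-\lambda W}$ satisfies, everywhere,
$$\mathcal LF=\lambda e^{-\lambda W}\big(\mathcal LW-\tfrac\lambda2|\nabla W|^2\big)\le-c'<0.$$

By Jensen's inequality $\Delta F\le0$. Also $\partial_iF\ge0$ when $x_i=M$, since $M^p/s_p\ge M^q/s_q$. By (1), $\mathbb E\tau_\infty\le1/c'$ from every configuration. Markov's inequality and the Markov property give $\mathbb P(\tau_\infty>2n/c')\le2^{-n}$. ∎

**Proof of Theorem 3(2) and (3).** Put $n=N-1$. Let $c=5/6$ if $n=2$, and $c=2/3$ if $n\ge3$. For $p\ge3$ set
$$V=\log s_p-c\log s_1 .$$
Using $\log(1+w)\ge w\log2$ on $[0,1]$ and Jensen's inequality, we get
$$\Delta V\ge\frac{\log2}n-c\log\Big(1+\frac1n\Big)\ge0 .$$

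It suffices to find $p$ with $\mathcal LV\ge0$. Indeed, $|V-(p-c)\log M|\le\log N$. So optional stopping then shows that, for fixed $R>M_0$, the probability that $M$ reaches $r$ before $R$ tends to $0$ as $r\downarrow0$. Together with (3) and Lemma 6, this gives survival.

By homogeneity we may assume $M=1$. Since $s_{2p-2}\le s_p$,
$$2\mathcal LV\ge\frac{p(p-d)s_{p-2}-p^2}{s_p}+c\Big[(d-1)\frac{s_{-1}}{s_1}+\frac N{s_1^2}\Big].\tag{4}$$

*Part (3).* Take $p=2d$. The first term of (4) is at least $2d^2-4d^2/s_p$. This is nonnegative if $s_p\ge2$, and is always at least $-2d^2$. If $s_p\le2$, then
$$s_{-1}/s_1\ge(N/s_1)^2\ge(N/s_p)^{1/d}\ge6d.$$
In that case the second term is at least $\frac23\cdot\frac d2\cdot6d=2d^2$.

*Part (2).* The range $\nu\ge2/3$ is covered by [2]. Take $p=3$. The right side of (4) is affine in $\nu$, so it is enough to treat $\nu=2/3$ and $\nu=-1/10$.

Write $s_1=1+y$. Then $s_{-1}\ge1+n^2/y$ and $s_3\ge1+y^3/n^2$. It suffices to prove
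$$c\,s_3H_n(y)\ge9-3(1+\nu)(1+y),\qquad H_n(y)=\frac{(1-\nu)(y+n^2)}{y(1+y)}+\frac{n+1}{(1+y)^2}.$$
The function $H_n$ is positive, convex in $y$ and increasing in $n$.

* Let $\nu=2/3$. The tangent at $y=1/2$ gives $H_2\ge\frac{20}3(1-y)$. Hence $\frac23H_2\ge4-5y$, as required.

* Let $\nu=-1/10$ and $n\ge3$. We need $H_3\ge9.45-4.05y$. For $y\le1$ use the tangent at $1$, which is $15.2-8.7y$. For $y\ge1$ use the tangent at $3/2$, which is $8.976-3.504y$.

* Let $\nu=-1/10$ and $n=2$. Since $s_3\ge1+y^3/4\ge(2+3y)/4$, we need $(2+3y)H_2\ge30.24-12.96y$. We have
$$(2+3y)H_2=3.3+\frac{8.8}y+\Big[\frac{12.3}{1+y}-\frac3{(1+y)^2}\Big].$$
The bracket is convex, and its tangent at $1$ is $7.725-2.325y$. It remains to check that $8.8/y+10.635y\ge19.215$. The left side is at least $2\sqrt{93.588}>19.3$. ∎

## 4. Proof of Theorem 5

By monotone approximation it suffices to prove that
$$\mathbb E\Big[\frac1N\sum_if(X_t^i);\ t<\tau_\infty\Big]\le\mathbb E_{M_0}[f(X_t)\mid T>t]\tag{5}$$
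for bounded, continuous, nondecreasing $f\ge0$. For $s<t$ put
$$h(s,x)=\mathbb P_x(T>t-s),\qquad k(s,x)=\mathbb E_x[f(X_{t-s});\,T>t-s],\qquad\theta=k/h .$$
For $x>0$, the functions $h$ and $k$ are smooth solutions of the backward equation, with the Neumann condition at $\ell$ in the reflected case. They extend continuously by $0$ to $x=0$.

Both $h$ and $\theta$ are nondecreasing in $x$. For $h$ this is clear. For $\theta$ we use the path-switching argument of Karlin and McGregor [5]. Let $x<x'$, $E=(0,y]$ and $E'=(y,\infty)$. Independent paths from $x$ to $E'$ and from $x'$ to $E$ must meet. Switching them at their first meeting gives, for the killed kernel,
$$P_u(x,E')P_u(x',E)\le P_u(x,E)P_u(x',E').$$
Thus the conditioned law is stochastically increasing in the starting point.

Write $h_i=h(s,x_i)$, and similarly $k_i$ and $\theta_i$. Let $m=\max_ih_i=h(s,M)$, and define
$$\Phi(s,x)=\int_0^{1/m}\sum_ik_i\prod_{l\ne i}(1-vh_l)\,dv .$$
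The weights $h_i\int_0^{1/m}\prod_{l\ne i}(1-vh_l)\,dv$ are nonnegative, and their sum is $1-\prod_l(1-h_l/m)=1$. So $\Phi$ is a weighted average of the $\theta_i$, and
$$0\le\Phi(s,x)\le\theta(s,M).\tag{6}$$
We show that $\Phi(s,\mathbf X_s)$, stopped at $\tau_n$, is a supermartingale.

**Between deaths.** Suppose that $x_1$ is the largest coordinate. Put
$$P(v)=\prod_{l\ge2}(1-vh_l),\qquad Q(v)=\sum_{i\ge2}k_i\prod_{l\ge2,\,l\ne i}(1-vh_l).$$
Then
$$\Phi=k_1\int_0^{1/h_1}P(v)\,dv+\int_0^{1/h_1}(1-vh_1)Q(v)\,dv .$$
For each $i\ge2$ this is affine in the pair $(h_i,k_i)$. It is also affine in $k_1$. With $P,P',Q$ evaluated at $v=1/h_1$,
$$\partial_{h_1}\partial_{k_1}\Phi=-\frac P{h_1^2},\qquad\partial_{h_1}^2\Phi=\frac{2\theta_1P}{h_1^2}+\frac{\theta_1P'+Q}{h_1^3}.$$
Let primes on $h_1,k_1,\theta_1$ denote space derivatives. Since $h$ and $k$ solve the backward equation, and $k_1'-\theta_1h_1'=h_1\theta_1'$, we obtain
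$$2(\partial_s+\mathcal L)\Phi=-\frac{2h_1'\theta_1'P}{h_1}+\frac{(h_1')^2}{h_1^3}\,(\theta_1P'+Q).$$
The first term is nonpositive. So is the second, because
$$\theta_1P'+Q=\sum_{i\ge2}h_i(\theta_i-\theta_1)\prod_{l\ge2,\,l\ne i}(1-h_l/h_1)\le0 .$$

When two coordinates tie for the maximum, the integrand defining $\Phi$ vanishes at $v=1/m$. The first derivatives of $\Phi$ therefore match across ties, and Itô's formula applies with no local time term. The reflection terms vanish by the Neumann condition. Since $\Phi$ is bounded, and continuous up to a death, it is a supermartingale between deaths.

**At a death.** The dying particle has $h=k=0$ and drops out of $\Phi$. Let sums and products run over the survivors, and put
$$\Pi(v)=\prod_i(1-vh_i),\qquad K(v)=\sum_i\frac{k_i}{1-vh_i},\qquad\bar h=\sum_ih_i,\qquad\bar k=\sum_ik_i .$$
Before the jump, $\Phi=\int_0^{1/m}\Pi K\,dv$. Copying particle $l$ leaves $m$ unchanged and replaces the integrand by $(1-vh_l)\Pi K+k_l\Pi$. Hence
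$$(N-1)\Delta\Phi=\int_0^{1/m}\Pi\,(\bar k-v\bar hK)\,dv .$$
The numbers $\theta_i$ and $1/(1-vh_i)$ are similarly ordered. Chebyshev's sum inequality with weights $h_i$ gives
$$\bar hK\ge\bar k\sum_i\frac{h_i}{1-vh_i}=-\bar k\,\frac{\Pi'}\Pi .$$
Therefore
$$(N-1)\Delta\Phi\le\bar k\int_0^{1/m}(\Pi+v\Pi')\,dv=\frac{\bar k}m\,\Pi(1/m)=0 .$$

**Conclusion.** By (6), $\mathbb E[\Phi(s,\mathbf X_s);\,s<\tau_n]\le\theta(0,M_0)$ for $s<t$. On $\{t<\tau_n\}$, as $s\uparrow t$ we have $h_i\to1$ and $k_i\to f(X^i_t)$. Hence $\Phi\to\frac1N\sum_if(X_t^i)$. Fatou's lemma, followed by $n\to\infty$, proves (5). ∎

## 5. Extinction: proof of Theorem 1(1)

From now on $\nu=-2a$ with $a$ large. We write $j=j_a$ and $N_*=N_*(a)$. The letters $c,C$ denote positive absolute constants, which may change from line to line. The one-particle generator is
$$A=\frac12\partial^2-\frac{2a+1}{2x}\,\partial .$$
We use two standard facts, from [10, §10.21] and [8] respectively:
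$$j=a+c_0a^{1/3}+O(a^{-1/3}),\qquad|J_\mu(x)|\le\mu^{-1/3}\quad(\mu,x>0).\tag{7}$$
By Stirling's formula,
$$\log N_*=\eta a+c_0a^{1/3}-\tfrac12\log a+O(1).\tag{8}$$

We observe the system in a contracting frame. Let $t(s)=(1-e^{-2s})/2$ and $\mathbf U_s=e^s\mathbf X_{t(s)}$. This is a Fleming–Viot system with one-particle generator $A+x\partial$. Let $\tilde U$ be the diffusion with this generator, reflected at $1$ and killed at the hitting time $T$ of $0$.

**Lemma 8.** For all $s>0$,
$$\mathbb P_{1/a}\big(\tilde U_s>1-1/a\mid T>s\big)\le C/N_* .$$

*Proof. Step 1: a quasi-stationary law.* Let $\chi$ be the principal eigenfunction of the problem
$$\chi''+\frac{2a+1}x\chi'+(\mu-x^2)\chi=0,\qquad\chi(0)=1,\quad\chi'(0)=0,\quad\chi(1)=0 .$$
It is positive on $[0,1)$. Without the potential $x^2$ the principal eigenvalue would be $j^2$. The variational principle therefore gives $j^2\le\mu\le j^2+1$.

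Put $\psi=e^{x^2/2}\chi$, $2\lambda=\mu-2a-2\in(0,j^2]$ and $\mathfrak m(x)=x^{-2a-1}e^{x^2}$. Substitution gives
$$(\psi'/\mathfrak m)'=-2\lambda\psi/\mathfrak m .\tag{9}$$
So $\psi$ decreases from $1$ to $0$, and $\pi(dx)=-\psi'(x)\,dx$ is a probability measure on $(0,1]$.

Let $P_s$ be the semigroup of $\tilde U$. Its generator is $f\mapsto(\mathfrak mf')'/(2\mathfrak m)$, and it is symmetric with respect to $\mathfrak m(x)dx$. By (9), the bounded function $\phi=-\psi'/\mathfrak m$ is an eigenfunction with eigenvalue $-\lambda$, and $\phi(0)=\phi'(1)=0$. Thus $P_s\phi=e^{-\lambda s}\phi$. By symmetry, $\pi P_s=e^{-\lambda s}\pi$.

*Step 2: estimates for $\psi$.* Integrating (9) gives $-\psi'(x)\le ej^2x/(2a+2)$. Hence $\psi(1/a)\ge1/2$.

Let $\omega^2=j^2-1$ and $Z(x)=\Gamma(a+1)(2/(\omega x))^aJ_a(\omega x)$. Then $Z(0)=1$, $Z>0$ on $[0,1]$, and $Z''+\frac{2a+1}xZ'+\omega^2Z=0$. Consequently
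$$\big(x^{2a+1}(\chi'Z-\chi Z')\big)'=-x^{2a+1}(\mu-x^2-\omega^2)\chi Z\le0,$$
so $\chi\le Z$. The factors $(j/\omega)^a$ and $(1-1/a)^{-a}$ are bounded. By (7), $\psi(1-1/a)\le C/N_*$.

*Step 3: starting from a point.* Let $h=P_s1$ and $\theta(x)=\mathbb P_x(\tilde U_s>1-1/a\mid T>s)$. Both are nondecreasing, as shown in Section 4. Therefore
$$e^{-\lambda s}\psi(1-1/a)=\int\theta h\,d\pi\ \ge\ \theta(1/a)\int_{[1/a,1]}h\,d\pi\ \ge\ \theta(1/a)\,\psi(1/a)\,e^{-\lambda s}.$$
Step 2 now proves the lemma. ∎

Assume that $N\le a^{-3}N_*$, and first that $M_0=1/a$. Let $\sigma$ be the first time a particle of $\mathbf U$ reaches $1$. Up to time $\sigma$ we may identify $\mathbf U$ with the Fleming–Viot system driven by $\tilde U$.

Consider this reflected system. By Theorem 5 and Lemma 8, the expected number of its particles in $(1-1/a,1]$ is at most $CN/N_*\le Ca^{-3}$ at every time. Here the number is taken to be zero after extinction.

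A particle at $1$ stays in $(1-1/a,1]$ for time $a^{-2}$ with probability at least $c$. This follows by Brownian scaling, since the drift there is $O(a)$. By Lemma 6 the system cannot become extinct meanwhile. Integrating over the time interval $[0,S+1]$ gives
$$c\,a^{-2}\,\mathbb P(\sigma\le S)\le C(S+1)a^{-3}.$$

Take $S=2\log a$ and $\rho=t(\sigma\wedge S)\le1/2$. On $\{\rho<\tau_\infty\}$ we have $M_\rho\le1$, and $M_\rho\le a^{-2}$ if in addition $\sigma>S$. Thus, for large $a$,
$$\mathbb E\big[(M_\rho/M_0)^{1/2};\ \rho<\tau_\infty\big]\le a^{-1/2}+a^{1/2}\,\frac{C\log a}a\le\frac12 .$$

By scaling, from any configuration there is a stopping time $\rho\le a^2M_0^2/2$ satisfying this bound. Iterating gives stopping times $\rho_n$ with
$$\mathbb E\big[M_{\rho_n}^{1/2};\ \rho_n<\tau_\infty\big]\le2^{-n}M_0^{1/2},\qquad\rho_{n+1}-\rho_n\le a^2M_{\rho_n}^2/2 .$$
On $\{\tau_\infty=\infty\}$ it follows a.s. that $\sum_nM_{\rho_n}^{1/2}<\infty$. Then $\rho_n$ has a finite limit while $M_{\rho_n}\to0$. This contradicts the continuity and positivity of $M$. Hence $\tau_\infty<\infty$ a.s. ∎

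## 6. Survival: proof of Theorem 1(2)

Assume $N\ge a^3N_*$. By (8), $\log N\ge ca$. All estimates below are uniform over such $N$.

We prove two lemmas. The first brings half of the particles to within a factor $N$ of the leader. The second shows that from such a configuration the system expands by a much larger factor.

**Lemma 9.** Let $M_0=1$. There is a stopping time $\rho<\tau_\infty$ such that $M\ge1/2$ on $[0,\rho]$ and, with probability at least $0.9$, at least $N/2$ particles lie in $[1/N,\infty)$ at time $\rho$.

*Proof.* Let $\rho$ be the first time that at least $N/2$ particles lie in $[1/N,\infty)$, or $M=1/2$, or the time equals $a^{-2}$. Lemma 6, with $C_{1/2}\le Ca$, gives $\mathbb ED_\rho\le CN^2$. In particular $\rho<\tau_\infty$.

Choose a smooth, concave, nondecreasing $Q\le2$ with $Q(u)=u$ on $[0,1]$. Put $F=N^{-2}\sum_iQ(N^2x_i^2)$. Each particle contributes at most $0$ to $\mathcal LF$, and each particle below $1/N$ contributes $-2a$. So $\mathcal LF\le-aN$ before $\rho$. Also $0\le F\le2/N$ and $\Delta F\le2N^{-2}$.

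By (1), $aN\,\mathbb E\rho\le C$. Hence $\mathbb P(\rho=a^{-2})\le Ca/N$, which tends to $0$ as $a\to\infty$. The probability that the initial leader reaches $1/2$ by time $a^{-2}$ also tends to $0$, because its drift above $1/2$ is $O(a)$. ∎

**Lemma 10.** Suppose that at least $N/2$ particles start in $[j,\infty)$. There is a stopping time $\rho<\tau_\infty$ such that $M\ge1$ on $[0,\rho]$ and
$$\mathbb P(M_\rho\ge N^4,\ \rho\ge N^4)\ge0.9 .$$

*Proof.* Put $\alpha=a+1$ and $\varepsilon=1/(4a\alpha)$. This time we use an expanding frame:
$$\mathbf U_s=e^{-\varepsilon s}\mathbf X_{t(s)},\qquad t(s)=\frac{e^{2\varepsilon s}-1}{2\varepsilon}.$$
Its one-particle generator is $\mathcal A=A-\varepsilon x\partial$. In this proof $\mathcal L$ refers to $\mathbf U$.

*Step 1: two test functions.* We need the following standard facts [10, §§10.6, 10.7, 10.19–10.21].

* For $\mathcal C=J$ or $\mathcal C=Y$, the function $u=x^\alpha\mathcal C_\alpha(x)$ satisfies $Au=-u/2$ and $u'=x^\alpha\mathcal C_a(x)$.
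* $J_a+J_{a+2}=(2\alpha/x)J_\alpha$, and these three Bessel functions are positive on $(0,j)$.
* $-Y_\alpha=Y_a'-(a/x)Y_a$, and $Y_a<0<Y_a'$ on $(0,a]$.
* $J_\alpha$ and $-Y_\alpha$ lie between $ca^{-1/3}$ and $Ca^{-1/3}$ on $[a-2,a]$.
* $-x^\alpha Y_\alpha(x)\to\gamma_0:=2^\alpha\Gamma(\alpha)/\pi$ as $x\downarrow0$.

Define $\varphi(x)=x^\alpha J_\alpha(x)$ on $[0,j]$, and $\varphi(x)=\varphi(j)$ for $x\ge j$. Since $\varphi'(j)=0$, the derivative of $\varphi$ is Lipschitz. We have $0\le x\varphi'\le2\alpha\varphi$, and therefore
$$-\Big(\frac12+\frac1{2a}\Big)\varphi\le\mathcal A\varphi\le0 .\tag{10}$$
Put $\Lambda=j^\alpha a^{-1/3}$. By (7), $\varphi\le\Lambda$ and $\varphi'/x\le\Lambda/j$. Hence $(\varphi')^2\le C\Lambda\varphi$.

Let $\gamma(y)=-y^\alpha Y_\alpha(y)$ on $[0,a]$. The facts above give $0\le\gamma'\le\gamma$ and
$$\gamma_0\le\gamma\le\gamma(a)\le C\varphi(a-2).\tag{11}$$
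Fix a smooth $\zeta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. With $y=(1+1/a)x$, set
$$g(x)=\zeta(y-a)\gamma(y),\qquad G=g+\varphi,$$
where $g=0$ for $y\ge a$.

For $y\le a-1$ we have $Ag=-\frac12(1+1/a)^2g$ and $g'\ge0$. So $\mathcal Ag\le-(\frac12+\frac1a)g$ there.

For $a-1\le y\le a$ we have $x\in[a-2,a]$. There (11) and the differential equation for $\gamma$ give $g+|g'|+|g''|\le C\varphi$.

Combining these bounds with $\mathcal A\varphi\le0$, we get, for an absolute constant $C_1\ge1$,
$$\mathcal AG\le-\Big(\frac12+\frac1a\Big)G+C_1\varphi .\tag{12}$$
The same estimates give
$$G(0)=\gamma_0,\qquad c\gamma_0\le G\le C\Lambda,\qquad(G')^2\le C\Lambda G .\tag{13}$$

*Step 2: the ratio.* Write $\langle f\rangle=\sum_if(x_i)$, and put
$$R=\frac{\langle G\rangle}{\langle\varphi\rangle},\qquad R_*=4C_1a,\qquad K=10\log\log N,\qquad w=\frac{R_*\Lambda}{N\gamma_0}.$$
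Since $\Lambda/\gamma_0\le Ca^{2/3}N_*$, and $(\log\log N)/N$ is decreasing for large $N$,
$$aKw\le Ca^{8/3}N_*\,\frac{\log\log N}N\le Ca^{-1/3}\log a\longrightarrow0 .\tag{14}$$
On $\{R\le2R_*\}$, the bound $\langle G\rangle\ge cN\gamma_0$ gives
$$\Lambda/\langle G\rangle\le\Lambda/\langle\varphi\rangle\le Cw .\tag{15}$$

At the initial configuration $\langle\varphi\rangle\ge N\varphi(j)/2$. Also $\langle g\rangle\le CN\varphi(j)$ by (11). So initially $R\le C\le R_*$.

If all coordinates are at most $1$, then $\langle\varphi\rangle\le N$, and so $R\ge c\gamma_0>2R_*$. Thus
$$R\le2R_*\quad\text{implies}\quad\max_ix_i>1 .\tag{16}$$

*Step 3: the drift of $R^K$.* On $\{R\le2R_*\}$, the derivative bounds and (15) give
$$|\nabla\log\langle G\rangle|^2+|\nabla\log\langle\varphi\rangle|^2\le Cw.$$
By (10), (12) and (14),
$$\mathcal LR^K\le KR^K\Big(-\frac1{2a}+\frac{C_1}R+CKw\Big)\le KR^K\Big(-\frac1{4a}+\frac{C_1}R\Big).$$
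The right side is nonpositive for $R\ge R_*$. Hence $\mathcal LR^K\le KR_*^K$ on $\{R\le2R_*\}$.

*Step 4: the jumps of $R^K$.* Consider a configuration with $R\le2R_*$ and one particle at $0$. If that particle jumps onto particle $l$, then $R$ is multiplied by $(1+u_l)/(1+v_l)$, where
$$u_l=\frac{G(x_l)-\gamma_0}{\langle G\rangle},\qquad v_l=\frac{\varphi(x_l)}{\langle\varphi\rangle}.$$
By (13) and (15), $|u_l|+v_l\le Cw$.

Let a bar denote the average over the $N-1$ survivors. Since $G(0)=\gamma_0$ and $\varphi(0)=0$,
$$\overline{u-v}=-\frac{N\gamma_0}{(N-1)\langle G\rangle}\le-\frac{\gamma_0}{\langle G\rangle}.$$
By (13), $|G-\gamma_0|\le CG$. Therefore
$$\overline{u^2+v^2}\le\frac{C\Lambda}{N\langle\varphi\rangle}=\frac{CR\Lambda}{N\langle G\rangle}\le Cw\,\frac{\gamma_0}{\langle G\rangle}.$$
Since $Kw$ is small, Taylor's formula gives
$$\Big(\frac{1+u_l}{1+v_l}\Big)^K\le1+K(u_l-v_l)+CK^2(u_l^2+v_l^2).$$
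Averaging over $l$, we obtain
$$\Delta R^K\le-KR^K\frac{\gamma_0}{\langle G\rangle}(1-CKw)\le0 .$$

*Step 5: conclusion.* Let $\sigma$ be the first time that $R(\mathbf U_s)\ge2R_*$. Let $S=4\varepsilon^{-1}\log N\le C(\log N)^3$. By (1) and Steps 2–4,
$$\mathbb P(\sigma\le S)\le2^{-K}(1+KS)\le0.1,$$
because $2^{-K}\le(\log N)^{-6}$.

Set $\rho=t(\sigma\wedge S)$. By (16), $M_{t(s)}\ge e^{\varepsilon s}\ge1$ for $s\le\sigma\wedge S$, as long as the system is alive. Lemma 6 then gives $\rho<\tau_\infty$. On $\{\sigma>S\}$ we have $M_\rho\ge e^{\varepsilon S}=N^4$ and $\rho=(N^8-1)/(2\varepsilon)\ge N^4$. ∎

**Proof of Theorem 1(2).** We run the system in rounds. Suppose that a round starts with maximum $m$. First apply Lemma 9 with length unit $m$. If half of the particles are then in $[m/N,\infty)$, apply Lemma 10 with length unit $m/(Nj)\ge mN^{-2}$. Otherwise end the round.

Every round ends before $\tau_\infty$, with maximum at least $mN^{-2}$. Call a round *successful* if it lasts at least $m^2$ and ends with maximum at least $mN^2$. Given the past, each round is successful with probability at least $0.81$.

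By the strong law for bounded martingale differences, the successful rounds have lower density at least $0.81$. The maxima at the starts of the rounds therefore tend to infinity. So the total duration of the rounds is infinite, and $\tau_\infty=\infty$ a.s. ∎

## 7. Proof of Corollary 2

Let $F(a)=\eta a+c_0a^{1/3}$ and $a_N=-\nu_N/2$. Then $F'\ge\eta$ and $F(a_N)=\log N+o(1)$. Increase $a_0$ if necessary. By (8) and Theorem 1, for $a\ge a_0$ the system $\mathrm{FV}(N,-2a)$

* dies out if $F(a)-4\log a\ge\log N$;
* survives if $F(a)+4\log a\le\log N$.

Both functions $F(a)\pm4\log a$ are increasing for $a\ge a_0$, and $\log a_N=\log\log N+O(1)$. So for a suitable $C$ and all large $N$, the system dies out for $a\ge a_N+C\log\log N$ and survives for $a_0\le a\le a_N-C\log\log N$.

For large $N$, parts (2) and (3) of Theorem 3 give survival for all $\nu>-2a_0$. The finitely many remaining values $N\ge3$ are covered by parts (1) and (2) of Theorem 3, after enlarging $C$. ∎

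## References

1. M. Bieniek, K. Burdzy, S. Finch, *Non-extinction of a Fleming–Viot particle model*, Probab. Theory Related Fields 153 (2012), 293–332.
2. M. Bieniek, K. Burdzy, S. Pal, *Extinction of Fleming–Viot-type particle systems with strong drift*, Electron. J. Probab. 17 (2012), no. 11, 1–15.
3. É. Brunet, B. Derrida, *Shift in the velocity of a front due to a cutoff*, Phys. Rev. E 56 (1997), 2597–2604.
4. *The flux of particles in a one-dimensional Fleming–Viot process*, arXiv:2601.16029 (2026).
5. S. Karlin, J. McGregor, *Coincidence probabilities*, Pacific J. Math. 9 (1959), 1141–1164.
6. M. Kolb, M. Liesenfeld, *On non-extinction in a Fleming–Viot-type particle model with Bessel drift*, Electron. J. Probab. 27 (2022), 1–28, doi:10.1214/22-EJP866.
7. M. Kwaśnicki, *Fleming–Viot couples live forever*, arXiv:2307.04143.
8. L. J. Landau, *Bessel functions: monotonicity and bounds*, J. London Math. Soc. (2) 61 (2000), 197–215.
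9. Y. Lin, T. Lu, *Branching explosion of Brownian Fleming–Viot systems*, arXiv:2610.18802 (2026).
10. *NIST Digital Library of Mathematical Functions*, Chapter 10.
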